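# Sharp rigidity for hyperbolic versus quasihyperbolic distance in plane domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herron and Lindquist proved that if the hyperbolic and quasihyperbolic distances $h,k$ of a plane domain are quasisymmetrically equivalent, then they are bi-Lipschitz equivalent. We prove the sharp form of this theorem: an $\eta$-quasisymmetric homeomorphism $(\Omega,h)\to(\Omega,k)$ forces $k\le C\eta(1)^3h$, and the exponent $3$ is optimal. For maps between different domains the optimal exponent is $9/2$, and we determine the full relation between the distortion and the two uniform perfectness constants. We also characterize the domains that admit a quasi-isometry from $h$ to $k$ fixing the ends.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a hyperbolic domain and put $E=\hat{\mathbb C}\setminus\Omega$. Let $\lambda$ be the hyperbolic density of curvature $-1$, and let $\delta(z)=\operatorname{dist}(z,\partial\Omega)$. The densities $\lambda$ and $1/\delta$ define the distances $h$ and $k$. The ratio of the densities is
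$$q=\frac1{\lambda\delta}.$$
Primes refer to a second hyperbolic domain $\Omega'\subset\mathbb C$. All constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute.

The annulus $A(c;r,R)=\{r<|z-c|<R\}$, where $0\le r<R\le\infty$, has modulus $\log(R/r)$. We call it a *gap* if $c\in\mathbb C\setminus\Omega$ and it is maximal among the annuli in $\Omega$ with centre $c$. A gap of finite modulus is a *neck*, and both of its boundary circles meet $E$. Every other gap surrounds an isolated point of $E$. With $\sup\emptyset=0$, put
$$M=M(\Omega)=1+\sup\{\text{moduli of gaps}\},\qquad N=N(\Omega)=1+\sup\{\text{moduli of necks}\}.$$
The set $E$ is *uniformly perfect* if $M<\infty$.

A homeomorphism $f$ of metric spaces is *weakly $H$-quasisymmetric*, where $H\ge1$, if
$$d(x,y)\le d(x,z)\quad\Longrightarrow\quad d'(fx,fy)\le H\,d'(fx,fz).$$
An $\eta$-quasisymmetric map satisfies this with $H=\eta(1)$. A map, not necessarily continuous, is *$L$-quasi-isometric*, where $L\ge1$, if
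$$L^{-1}d(x,y)-L\le d'(fx,fy)\le L\,d(x,y)+L.$$
Two spaces are *quasi-isometrically equivalent* if there is such a map with cobounded image.

### Previous results

Beardon and Pommerenke [BP] showed that $\sup q\asymp M$. Thus the identity $(\Omega,h)\to(\Omega,k)$ is bi-Lipschitz exactly when $M<\infty$.

The main theorem of Herron and Lindquist [HL, Theorem A] says that any $\eta$-quasisymmetric homeomorphism $(\Omega,h)\to(\Omega,k)$ forces $M<\infty$. Their proof gives
$$M\lesssim B+\exp\Big(\frac{1.1}{\eta^{-1}(1/(2B^2))}\Big),\tag{1.1}$$
where $B=B(\eta(1))$ is the constant in the Gehring–Osgood distortion theorem [GO].

They also proved that the two spaces are quasi-isometrically equivalent if $\Omega$ is finitely connected. More generally, this holds if $E$ becomes uniformly perfect after suitable discs about the punctures are added. They gave a domain for which the spaces are not quasi-isometrically equivalent.

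Recently Hinkkanen and Khayo [HK, Theorem 3.1] showed that a $K$-quasiconformal map changes $q$ by at most a factor depending on $K$. I know of no earlier improvement of (1.1), and of no converse to the quasi-isometry criterion.

### New results

Put
$$\Psi(m,m')=\max\Big\{\frac m{m'},\ \frac{m'}m,\ \frac{(m')^{1/2}}{m^{1/6}}\Big\}.$$

**Theorem 1.**

(a) *Let $f:(\Omega,h)\to(\Omega',k')$ be a weakly $H$-quasisymmetric homeomorphism. Then for every $w\in\Omega$,*
$$H^{-1}q(w)\lesssim q'(fw)\lesssim\min\{Hq(w),\ H^2q(w)^{1/3}\}.\tag{1.2}$$
*Consequently*
$$M\lesssim H^{9/2},\qquad M'\lesssim H^{7/2},\qquad \Psi(M,M')\lesssim H.$$

(b) *There are an absolute constant $m_*$ and domains $\Omega_m$, $m\ge m_*$, with $M(\Omega_m)\asymp m$ and the following property. For all $m,m'\ge m_*$, some bi-Lipschitz homeomorphism $(\Omega_m,h)\to(\Omega_{m'},k')$ is weakly $O(\Psi(m,m'))$-quasisymmetric.*

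So the inequality $\Psi(M,M')\lesssim H$ is sharp for every pair of large values. The choice $m'=m^{7/9}$ gives $\Psi=m^{2/9}$, so the exponents $9/2$ and $7/2$ are optimal.

For a single domain, let $H^+(\Omega)$ be the infimum of the weak quasisymmetry constants of homeomorphisms $(\Omega,h)\to(\Omega,k)$. Define $H^-(\Omega)$ in the same way for the opposite direction.

**Theorem 2.** *If $M=\infty$, then $H^+(\Omega)=H^-(\Omega)=\infty$. Otherwise*
$$M^{1/3}\lesssim H^+(\Omega)\lesssim\frac{M}{\log(1+M)},\qquad \log(1+M)\lesssim H^-(\Omega).$$
*Each of the three bounds is attained, up to an absolute factor, by domains with arbitrarily large finite $M$.*

In particular, (1.1) improves to
$$M\lesssim\eta(1)^3,\qquad\text{and hence}\qquad \tfrac12h\le k\lesssim\eta(1)^3h.$$
The exponents remain optimal when stated in terms of $\eta(1)$. Indeed, the extremal maps are bi-Lipschitz. An $L$-bi-Lipschitz, weakly $H$-quasisymmetric map of a geodesic space is $\eta$-quasisymmetric with $\eta(t)=t+\min\{L^2t,\,H+L^2(t-1)^+\}$, so that $\eta(1)\le H+1$.

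The last result is a large-scale counterpart. A map $f:\Omega\to\Omega$ *fixes the ends* if, whenever $z_j\to\zeta\in E$ and $f(z_j)\to\zeta'$ in $\hat{\mathbb C}$, the point $\zeta'$ lies in the component of $E$ containing $\zeta$.

**Theorem 3.** *The following are equivalent.*

(a) *$N(\Omega)<\infty$.*

(b) *Some homeomorphism of $\hat{\mathbb C}$ fixing $E$ pointwise restricts to a quasi-isometric map $(\Omega,h)\to(\Omega,k)$.*

(c) *Some quasi-isometric map $(\Omega,h)\to(\Omega,k)$ fixes the ends.*

*In (b) one can take $L\lesssim N$, and an $L$-quasi-isometric map as in (c) forces $N\lesssim L^3$. The condition on ends cannot be omitted: there is a domain with $N=\infty$ for which $(\Omega,h)$ and $(\Omega,k)$ are quasi-isometrically equivalent.*

The implication (a)⇒(b) is an intrinsic version of the construction in [HL], and it uses their idea of reparametrizing the cusps. The converse and the example are new. We do not characterize quasi-isometric equivalence without the condition on ends.

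## 2. Preliminaries

We use the following standard facts. Quasiconformal maps may reverse orientation.

**(F1)** Both $(\Omega,h)$ and $(\Omega,k)$ are proper geodesic spaces, and both densities decrease as the domain increases. Always $q\ge\frac12$, and $q\le2$ in simply connected domains. We have $k(x,y)\ge\log(1+|x-y|/\delta(x))$. For $c\in\mathbb C\setminus\Omega$, the function $\log|z-c|$ is $1$-Lipschitz for $k$. Möbius maps between plane domains are $2$-bi-Lipschitz for $k$. See [BP, GP].

**(F2)** The hyperbolic density of $\mathbb C\setminus\{0,1\}$ is at least $1/\big(|z|(5+|\log|z||)\big)$ [He].

**(F3)** A homeomorphism with uniformly bounded linear dilatation is quasiconformal. It then has an invertible derivative almost everywhere, and it is $K$-quasiconformal if that derivative has dilatation at most $K$ almost everywhere. A $K$-quasiconformal map has a $K$-quasiconformal inverse and changes moduli of rings by a factor at most $K$ [LV].

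**(F4)** (Teichmüller) A ring separating $\{c,a\}$ from $\{b,\infty\}$, where $a\neq c$, has modulus at most $\log\big(16(1+|b-c|/|a-c|)\big)$ [A, Chapter 4].

**(F5)** A $K$-quasiconformal homeomorphism between simply connected hyperbolic domains satisfies $h'(fx,fy)\le K(h(x,y)+\log4)$ [EMM, Theorem 5.1].

### Depth

We follow the method of [BP]. For $c\in\mathbb C\setminus\Omega$ and $z\in\Omega$, put
$$d_c(z)=\min\Big\{\Big|\log\frac{|z-c|}{|\xi-c|}\Big|:\ \xi\in\mathbb C\setminus\Omega,\ \xi\ne c\Big\}.$$
This is a $1$-Lipschitz function of $\log|z-c|$. It is positive exactly on the gaps with centre $c$. By (F2),
$$\lambda(z)|z-c|\ge\frac1{5+d_c(z)}\qquad(z\in\Omega).\tag{2.1}$$
Hence $\log(5+d_c)$ is $1$-Lipschitz for $h$.

A gap with centre $c$ and modulus $\mu$ has hyperbolic density $\pi/\big(\mu|z-c|\sin(\pi d_c/\mu)\big)$, interpreted as a limit if $\mu=\infty$. So in this gap
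$$\lambda(z)|z-c|\le\min\Big\{\frac2{d_c(z)},\ \frac1{d_c(z)}+\frac\pi\mu\Big\}.\tag{2.2}$$
Since $\delta(z)\le|z-c|$ and $q\ge\frac12$, these estimates give
$$\frac{5+d_c(z)}{12}\le q(z)\le\frac{|z-c|}{\delta(z)}\,(5+d_c(z)).\tag{2.3}$$
In particular, $q(z)\le5+d_c(z)$ when $c$ is a nearest boundary point to $z$, and $\sup q\asymp M$. Note also that $\delta(z)\ge|z-c|/2$ wherever $d_c(z)\ge1$.

**Lemma 4.** *For all $x,y\in\Omega$,*
$$q(y)\le12q(x)+k(x,y),\qquad q(y)\le12e^{h(x,y)}q(x),\tag{2.4}$$
$$\tfrac1{12}q(x)\big(1-e^{-h(x,y)}\big)\le k(x,y)\le12q(x)\big(e^{h(x,y)}-1\big).\tag{2.5}$$

*Proof.* Let $c$ be a nearest boundary point to $y$. Then (2.4) follows from (2.3), because $d_c$ is $1$-Lipschitz for $k$ and $\log(5+d_c)$ is $1$-Lipschitz for $h$.

Along a path from $x$ parametrized by hyperbolic arclength $s$, we therefore have $q(x)e^{-s}/12\le q\le12q(x)e^s$. The $k$-length of the path is $\int q\,ds$, and (2.5) follows. ∎

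A *rim* is a circle with centre $c\in\mathbb C\setminus\Omega$ on which $d_c=1$. By (2.2) and (2.3), a rim has $h$-diameter less than $7$, and $q\le12$ on it. If $d_c(w)>1$, then radial integration of (2.2) gives a rim $\Gamma$ with centre $c$ such that
$$0<h(w,\Gamma)\le\log d_c(w)+\pi/2\le\log q(w)+O(1).\tag{2.6}$$

### Quasiconformal maps

**Lemma 5.** *A weakly $H$-quasisymmetric homeomorphism between plane domains, each carrying its hyperbolic or quasihyperbolic distance, is $H$-quasiconformal.*

*Proof.* Suppose $d(x,y)\le2d(x,z)$, and let $w$ be the midpoint of a geodesic from $x$ to $y$. Then
$$d'(fx,fw)\le Hd'(fx,fz),\qquad d'(fw,fy)\le Hd'(fw,fx).$$
So $d'(fx,fy)\le(H+H^2)d'(fx,fz)$. The densities are positive and continuous, so $f$ has bounded Euclidean linear dilatation and is quasiconformal.

At a point $x$ of differentiability, test weak quasisymmetry with $|y-x|=(1-\varepsilon)|z-x|\to0$, and then let $\varepsilon\to0$. This bounds the dilatation of the derivative by $H$. ∎

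With constants depending on $K$, the next two estimates are due to [GO] and [HK] respectively. We need the dependence on $K$ to be linear.

**Lemma 6.** *A $K$-quasiconformal homeomorphism $f:\Omega\to\Omega'$ satisfies*
$$k'(fx,fy)\lesssim K(1+k(x,y)),\qquad K^{-1}q(z)\lesssim q'(fz)\lesssim Kq(z).$$

*Proof.* If $k(x,y)\le\log\frac32$, then $|x-y|\le\delta(x)/2$. Let $D$ be the disc with centre $x$ and radius $\delta(x)$. By (F1) and (F5),
$$k'(fx,fy)\le2h_{f(D)}(fx,fy)\le2K\log12.$$
Subdividing a geodesic proves the first estimate.

For the second, it suffices by symmetry to show $q(z)\lesssim Kq'(fz)$. Let $c$ be a nearest boundary point to $z$ and put $d=d_c(z)$, so that $q(z)\le5+d$. We may assume $d>8K$. Let
$$U=A\big(c;|z-c|e^{-d/2},|z-c|e^{d/2}\big).$$
This annulus is relatively compact and homotopically nontrivial in $\Omega$. Hence the bounded complementary component $F_0$ of $f(U)$ contains a point $c'\notin\Omega'$. Let $F_1$ be the other complementary component, and put
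$$r=\max_{\zeta\in F_0}|\zeta-c'|,\qquad \rho=|fz-c'|,\qquad R=\min_{\zeta\in F_1}|\zeta-c'|.$$
The image of the core circle of $U$ passes through $fz$. It divides $f(U)$ into two rings of modulus at least $d/(2K)>4$. By (F4),
$$\min\{\rho/r,\ R/\rho\}\ge e^{d/(2K)}/16-1\ge e^{d/(2K)}/32>1.$$
Since $A(c';r,R)\subset f(U)$, we get $d'_{c'}(fz)\ge d/(2K)-\log32\gtrsim d/K$. Now apply (2.3). ∎

## 3. The inequalities in Theorems 1 and 2

### Proof of Theorem 1(a)

As in [HL], we test quasisymmetry on a triple associated with a long annulus. The sharp exponent comes from placing one point of the triple beyond the rim.

By Lemmas 5 and 6, the only part of (1.2) left to prove is $q'(fw)\lesssim H^2q(w)^{1/3}$. Let $c$ be a nearest boundary point to $w$. If $d_c(w)\le1$, then $q(w)\le6$ and Lemma 6 suffices.

Otherwise take a rim $\Gamma$ as in (2.6). Put $\ell=h(w,\Gamma)$, and let $o\in\Gamma$ be a point at distance $\ell$ from $w$. Choose $x$ on a geodesic from $o$ to $w$ with $h(o,x)=\ell/3$. Then $h(x,\Gamma)=\ell/3$, and $x$ lies on the same side of $\Gamma$ as $w$.

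Each side of $\Gamma$ contains a point of $E$, namely $c$ or $\infty$. So the part of $\Omega$ on each side is $h$-unbounded. We can therefore choose $z\in\Omega$ on the side opposite to $w$ with $h(z,\Gamma)=\ell/3$. Every path from $x$ to $z$ meets $\Gamma$, so
$$h(x,z)\ge2\ell/3=h(x,w).\tag{3.1}$$

Both $x$ and $z$ lie within $h$-distance $\ell/3+7$ of $o$, and $q(o)\le12$. By (2.5) and (2.6),
$$k(o,x)+k(o,z)\lesssim e^{\ell/3}\lesssim q(w)^{1/3}.$$
Lemma 6 gives
$$k'(fo,fx)+k'(fo,fz)\lesssim Hq(w)^{1/3},\qquad q'(fo)\lesssim H.$$
By (3.1), $k'(fx,fw)\le Hk'(fx,fz)\lesssim H^2q(w)^{1/3}$. Finally, by (2.4),
$$q'(fw)\le12q'(fo)+k'(fo,fw)\lesssim H^2q(w)^{1/3}.$$
This proves (1.2).

From (1.2) we get $q(w)\lesssim H^3q(w)^{1/3}$. Hence $q\lesssim H^{9/2}$, and then $q'\lesssim H^{7/2}$. So $M$ and $M'$ are finite and satisfy the stated bounds. Taking suprema in (1.2) gives
$$M\lesssim HM',\qquad M'\lesssim HM,\qquad M'\lesssim H^2M^{1/3}.$$
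Together these say that $\Psi(M,M')\lesssim H$. ∎

### The three bounds in Theorem 2

**Lower bound for $H^+$.** Apply Theorem 1(a) with $\Omega'=\Omega$, and note that $\Psi(M,M)=M^{1/3}$.

**Upper bound for $H^+$.** We show that the identity works. Let $M<\infty$ and put $\Lambda=\log(1+M)$.

We claim that $h(x,y)\le\Lambda$ implies $k(x,y)\lesssim M$. Take an $h$-geodesic from $x$ to $y$. If it contains a point with $q\le12$, apply (2.5) at that point. Otherwise it meets no rim, and $d_c(x)>1$ for a nearest boundary point $c$ to $x$. The geodesic then stays in the part $\{d_c>1\}$ of one gap. That part has $k$-diameter at most $2M+2\pi$, which proves the claim. By subdivision,
$$k(x,y)\lesssim M(1+h(x,y)/\Lambda)\qquad\text{for all }x,y.$$

Now let $h(x,y)\le h(x,z)=r$. If $r\ge\Lambda/2$, then
$$k(x,y)\lesssim Mr/\Lambda\le2(M/\Lambda)k(x,z).$$
If $r\le\Lambda/2$, then (2.5) gives $k(x,y)\le144e^rk(x,z)$, and $e^r\le\sqrt{1+M}\lesssim M/\Lambda$.

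**Lower bound for $H^-$.** Suppose that $f^{-1}:(\Omega,k)\to(\Omega,h)$ is weakly $H$-quasisymmetric. Let $n\ge1$ be an integer with $2e^{2n}<M-1$. It suffices to show that $n\lesssim H$.

Some gap contains a radial segment on which $d_c$ increases from $1$ to $e^{2n}$. Let $x_j$ be the point of this segment with $d_c(x_j)=e^j$, and put $\phi_j=k(fx_0,fx_j)$. Since $e^j-1\le k(x_0,x_j)\le2e^j$, Lemmas 5 and 6 give
$$\phi_n\lesssim He^n,\qquad e^{2n}\lesssim H(1+\phi_{2n}).$$
If $\phi_{j+1}<2\phi_j$ for all $n\le j<2n$, then $(e/2)^n\lesssim H^2$, and we are done.

Otherwise, for some such $j$ we have $k(fx_j,fx_{j+1})\ge\phi_j=k(fx_j,fx_0)$. By (2.1), weak quasisymmetry and (2.2),
$$n-2\le\log\frac{5+e^j}6\le h(x_j,x_0)\le H\,h(x_j,x_{j+1})\le2H.\qquad∎$$

## 4. Sharpness

### 4.1 Domains modelled on trees

Let
$$P=\{|z|\le4,\ |z|\ge\tfrac14,\ |z-1|\ge\tfrac14\}.$$
A *block* is a set $c+aP$ with $a>0$. Its *marked points* are $c$ and $c+a$. A *tube* is one of the following:

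- a closed round annulus of modulus $m\ge4$, whose inner circle is the large boundary circle of a block and whose outer circle is a small boundary circle of another block;
- a closed disc with its centre removed, bounded by a small boundary circle of a block. Here $m=\infty$.

Suppose that $\Omega$ is tiled, locally finitely, by blocks and tubes. Suppose also that every boundary circle of a block bounds a tube, and that no marked point lies in $\Omega$.

In a tube with centre $c$, let $u(z)$ be the distance to the nearest boundary circle, measured in the coordinate $\log|z-c|$. Put $u=0$ on blocks, and put $t=\log(1+u)$.

Beyond each boundary circle of a tube, the adjacent block contains a concentric annulus of modulus $\log3$. That block also has a marked point at logarithmic distance $\log4$ from the circle. Hence $u+1\le d_c\le u+2$ in the tube. By (2.1) and (2.2),
$$\frac1{u+7}\le\lambda(z)|z-c|\le\frac1{u+1}+\frac\pi m,\qquad \frac12\le\frac{\delta(z)}{|z-c|}\le1.\tag{4.1}$$
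On a block $c+aP$ we have $\delta\asymp a$, and $q\asymp1$ by (2.3). So $q\asymp e^t$ throughout $\Omega$. Blocks, and concentric circles in tubes, have bounded diameter for both $h$ and $k$.

Form a graph $\mathcal T$ with a vertex for each block and an edge of length $2\log(1+m/2)$ for each tube of modulus $m$. If $m=\infty$, the edge is a ray. Since circles separate the plane, $\mathcal T$ is a tree.

Define $\Pi:\Omega\to\mathcal T$ by collapsing the blocks and the concentric circles in tubes, in such a way that $t(z)$ is the distance from $\Pi z$ to the nearest vertex. We also regard $t$ as a function on $\mathcal T$. Let $I_{xy}$ be the segment from $\Pi x$ to $\Pi y$. Write $|I_{xy}|$ for its length and $n_{xy}$ for the number of vertices on it.

**Lemma 7.** *With integrals taken with respect to length in $\mathcal T$,*
$$\tfrac17|I_{xy}|\le h(x,y)=|I_{xy}|+O(1+n_{xy}),\tag{4.2}$$
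$$\int_{I_{xy}}e^t\le k(x,y)\lesssim1+\int_{I_{xy}}e^t.\tag{4.3}$$

*Proof.* The vertices cut $I_{xy}$ into at most $n_{xy}+1$ pieces. These correspond to disjoint round annuli in tubes. Since $du=e^t\,dt$, the total modulus of these annuli is $\int_{I_{xy}}e^t$.

Every path from $x$ to $y$ crosses all of these annuli. Conversely, one can cross each of them radially and join the crossings at total cost $O(1+n_{xy})$ in either metric.

The length element of $\mathcal T$ is $du/(1+u)$. Both bounds for $\lambda|z-c|$ in (4.1) differ from $1/(1+u)$ by functions whose integrals across a tube are $O(1)$. The lower bound is also at least $1/(7(1+u))$. This gives (4.2).

The bounds for $\delta$ in (4.1) give (4.3), because each whole tube has modulus at least $4$, so that $n_{xy}\le1+\int_{I_{xy}}e^t$. ∎

### 4.2 Proof of Theorem 1(b)

**The domains.** For $m\ge4$ put $a=16e^m$ and
$$\Omega_m=\mathbb C\setminus\Big\{\sum_{j=-\infty}^n\varepsilon_ja^j:\ n\in\mathbb Z,\ \varepsilon_j\in\{0,1\}\Big\}.$$
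This domain is tiled by the blocks $c+a^nP$ and the tubes $\{4a^n\le|z-c|\le a^{n+1}/4\}$. Here $n\in\mathbb Z$, and $c$ is a finite, possibly empty, sum of distinct powers $a^j$ with $j>n$. Every tube has modulus $m$, so $M(\Omega_m)\asymp\sup q\asymp m$.

Every edge of $\mathcal T$ has length $2T$, where $T=\log(1+m/2)$. By (4.2), there is an absolute constant $C_1\ge1$ such that
$$\big|h(x,y)-|I_{xy}|\big|\le C_1(1+|I_{xy}|/T).\tag{4.4}$$
Choose $m_*\ge4$ so that $T\ge2C_1$ for all $m\ge m_*$.

**The map.** Let $m,m'\ge m_*$ and put $H=\Psi(m,m')$. Then
$$H\ge(m/m')^{1/3}\big((m')^{1/2}m^{-1/6}\big)^{2/3}=m^{2/9}.\tag{4.5}$$
Define
$$F(t)=\theta\min\{e^t,\ He^{t/3}\}\qquad(0\le t\le T),$$
where $\theta>0$ is chosen so that $\int_0^TF=m'/2$. We need two properties of $F$.

Since $\frac13\le(\log F)'\le1$ almost everywhere, we have $F(T)\asymp m'$. Therefore
$$\theta\asymp\max\Big\{\frac{m'}m,\ \frac{m'}{Hm^{1/3}}\Big\}\le H,\qquad F(T)e^{-T}\asymp\frac{m'}m\ge\frac1H.$$
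The function $F(t)e^{-t}$ is nonincreasing, so
$$H^{-1}\lesssim F(t)e^{-t}\lesssim H.\tag{4.6}$$

Next, for $\sigma,\tau\in[0,T]$,
$$\sigma\le3\tau+O(1)\quad\Longrightarrow\quad F(\sigma)\lesssim HF(\tau).\tag{4.7}$$
Indeed, $F(\sigma)\le\theta He^{\sigma/3}$. We have $e^{\sigma/3}\lesssim e^\tau$, and by (4.5) also $e^{\sigma/3}=e^{2\sigma/9}e^{\sigma/9}\lesssim He^{\tau/3}$.

The tiles of $\Omega_m$ and $\Omega_{m'}$ correspond through $n$ and the digits of $c$. Let $f$ map each block to the corresponding block by a positive dilation and a translation. Let $f$ map each half of a tube to the corresponding half, preserving arguments about the centres, with
$$u'(fz)=\int_0^{t(z)}F.$$
This defines a piecewise smooth homeomorphism $\Omega_m\to\Omega_{m'}$.

Measured from $h$ to $k'$, the stretch of $f$ in a tube is comparable to $F(t)$ in the radial direction and to $e^t$ in the angular direction. On blocks it is comparable to $1=e^t$. In particular, $f$ is bi-Lipschitz.

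Let $h(x,y)\le h(x,z)=r$. We must show that $k'(fx,fy)\lesssim Hk'(fx,fz)$. Put $r_0=C_1+2$.

**Small scales.** By (2.4) and $q\asymp e^t$, we have $t=t(x)+O(1)$ on the $h$-ball of radius $r_0$ about $x$. Let $s_-$ and $s_+$ be the smaller and the larger of $e^{t(x)}$ and $F(t(x))$. On this ball, all stretches of $f$ lie between absolute multiples of $s_-$ and $s_+$. By (4.6), $s_+\lesssim Hs_-$ and $s_-\gtrsim1/H$.

Every path from $x$ to $z$ begins with an arc of $h$-length $\min\{r,r_0\}$ inside the ball. Hence
$$k'(fx,fz)\gtrsim s_-\min\{r,r_0\}.\tag{4.8}$$
If $r\le r_0$, then $k'(fx,fy)\lesssim s_+r\lesssim Hk'(fx,fz)$, as required.

**Large scales.** Suppose $r\ge r_0$, and put $I=I_{xy}$ and $J=I_{xz}$. By (4.4), $|J|\ge1$ and $|I|\le3|J|+4C_1\lesssim|J|$. Applying (4.4) again,
$$|I|\le|J|+O(1+|J|/T).\tag{4.9}$$

For a segment $S\subset\mathcal T$, put $W(S)=\int_SF(t)$ and $\tau_S=\max_St$. Then
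$$W(S)\lesssim F(\tau_S)(1+|S|/T),\quad\text{with comparability if }|S|\ge1.\tag{4.10}$$
For the upper bound, $S$ is covered by at most $2+|S|/T$ half-edges, and each contributes at most $3F(\tau_S)$. For the lower bound, a unit subsegment containing a maximum point of $t$ contributes at least $F(\tau_S)/e$. This suffices if $|S|\le4T$. A longer segment contains at least $|S|/(2T)$ whole half-edges, and each contributes at least $F(T)/e$.

We claim that $\tau_I\le3\tau_J+O(1)$. This is clear if $\tau_J=T$. Otherwise $J$ contains no midpoint of an edge, so $|J|\le2\tau_J<2T$. Then (4.9) gives
$$\tau_I\le t(x)+|I|\le\tau_J+|J|+O(1)\le3\tau_J+O(1).$$

By (4.7) and (4.10), it follows that $W(I)\lesssim HW(J)$. By the definition of $f$, the quantity $W(I_{xy})$ is the integral in (4.3) for the pair $fx,fy$ in $\Omega_{m'}$. So (4.3) and (4.8) give
$$k'(fx,fy)\lesssim1+W(I)\lesssim1+HW(J)\lesssim Hk'(fx,fz).\qquad∎$$

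### 4.3 Sharpness in Theorem 2

**The lower bound for $H^+$.** Theorem 1 with $m'=m$ gives $H^+(\Omega_m)\asymp m^{1/3}$.

**The lower bound for $H^-$.** We show that the identity $(\Omega_m,k)\to(\Omega_m,h)$ is weakly $O(T)$-quasisymmetric. Let $k(x,y)\le k(x,z)$ and put $r=h(x,z)$. By (2.5),
$$1-e^{-h(x,y)}\le144(e^r-1).$$
So $h(x,y)\lesssim r$ if $r\le10^{-3}$.

Suppose $r\ge10^{-3}$. By (4.3), $1+n_{xy}\asymp1+k(x,y)/m$, and likewise for $x,z$. With (4.4) this gives
$$1+n_{xy}\lesssim1+n_{xz}\lesssim1+r/T.$$
Hence $h(x,y)\lesssim T(1+n_{xy})\lesssim T+r\lesssim Tr$. Thus $H^-(\Omega_m)\asymp\log m$.

**The upper bound for $H^+$.** Let $\Omega=A(0;1,e^m)$ with $m$ large, so that $M=1+m$. Let $f:(\Omega,h)\to(\Omega,k)$ be weakly $H$-quasisymmetric. We show that $H\gtrsim m/\log m$, and may assume $H<m$.

Put $s=\log|z|$. The $h$-distance from $z$ to the core circle is $|\log\tan(\pi s/(2m))|$. Consider
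$$Z=\{m^{-1}\le s\le m-m^{-1}\},\qquad Y=\{z\in\Omega:\min(s,m-s)\le m^{-9}\}.$$
Then $\operatorname{diam}_hZ\le4\log m+O(1)$ and $h(Y,Z)\ge8\log m-O(1)$.

Each of the circles $\{s=1\}$ and $\{s=m/2\}$ divides $\Omega$ into two rings of modulus at least $1$. By Lemma 5, its preimage divides $\Omega$ into two rings of modulus greater than $1/m$. This preimage must therefore meet $Z$. Choose $x,y\in Z$ with $s(fx)=1$ and $s(fy)=m/2$.

The preimage of $\{s=m^{-10}\}$ cuts off a ring of modulus less than $m^{-9}$, so it contains a point $z\in Y$. For large $m$ we have $h(x,y)\le h(x,z)$. Hence
$$m/2-1\le k(fx,fy)\le Hk(fx,fz)\lesssim H\log m.$$
This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

The implication (b)⇒(c) is immediate.

### (c)⇒(a)

Let $f$ be $L$-quasi-isometric and fix the ends. Consider a neck of modulus $\mu\ge\log4$. After conjugating by a similarity, we may assume that it is $A(0;1,R)$ with $R=e^\mu$, and that $0,1,\xi\in E$ for some $\xi$ with $|\xi|=R$. We claim that
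$$\log|f(2)|\le O(L^3).\tag{5.1}$$

Let $\zeta\in[-1,0]$ be the smallest point of $E\cap[-2,0]$. The real intervals $\alpha=(1,2]$ and $\beta=[-2,\zeta)$ lie in $\Omega$. They diverge, in the sense that
$$h(x,2)\le12h(x,y)\qquad(x\in\alpha,\ y\in\beta).\tag{5.2}$$
To see this, let $w=1+\rho\in\alpha$, so that $\delta(w)=\rho$. Apply (2.3) and (2.1) with centre $1$. For every $w'\in\Omega$ with $|w'-1|=\rho$, they give
$$\lambda(w)\le\frac{12}{\rho(5+d_1(w))}\le12\lambda(w').$$
A path from $x$ to $y$ crosses all the circles $|z-1|=\rho$ with $x-1\le\rho\le1$. Integrating in $\rho$ proves (5.2).

The circle $\Gamma=\{|z|=2\}$ has $k$-diameter at most $2\pi$ and $h$-diameter at most $4\pi$. In particular, $k(f(2),f(-2))\lesssim L$. Since $\log|z|$ is $1$-Lipschitz for $k$, (5.1) holds if $|f(2)|\le2$ or $|f(-2)|\le2$.

Suppose instead that both absolute values exceed $2$. The components of $E$ containing $1$ and $\zeta$ lie in the closed unit disc. As $f$ fixes the ends, $|f|<2$ near the open ends of $\alpha$ and $\beta$.

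Since $\alpha$ is connected, there are $x,x'\in\alpha$ with $h(x,x')\le1$ and $|f(x)|>2\ge|f(x')|$. A $k$-geodesic between their images meets $\Gamma$, so $k(fx,\Gamma)\le2L$. In the same way, some $y\in\beta$ has $k(fy,\Gamma)\le2L$.

It follows that $k(fx,fy)\lesssim L$, and so $h(x,y)\lesssim L^2$. By (5.2), $h(x,2)\lesssim L^2$. Therefore $k(f(2),\Gamma)\lesssim L^3$, which proves (5.1).

Now let $\iota(z)=\xi/z$. The plane domain $\iota(\Omega)$ omits $0$ and $1$ and has the neck $A(0;1,R)$. By (F1), the map $\iota\circ f\circ\iota$ is $2L$-quasi-isometric, and it fixes the ends. Applying (5.1) to it gives
$$\log|f(\xi/2)|\ge\mu-O(L^3).$$
By (2.2), $h(2,\xi/2)\lesssim\log(2+\mu)$. Thus
$$\mu-O(L^3)\le k\big(f(2),f(\xi/2)\big)\lesssim L\log(2+\mu).$$
This forces $\mu\lesssim L^3$. ∎

### (a)⇒(b)

For each finite isolated point $p$ of $E$, let $\rho_p$ be its distance to the rest of $\mathbb C\setminus\Omega$, and put $U_p=A(p;0,\rho_p/4)$. If $\infty$ is isolated in $E$, fix $c_0\in\mathbb C\setminus\Omega$ and put
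$$\rho_\infty=\max_{\xi\in\mathbb C\setminus\Omega}|\xi-c_0|,\qquad U_\infty=A(c_0;4\rho_\infty,\infty).$$
Call these sets *cusps*, and let $\Omega_0=\Omega\setminus\bigcup U_p$.

We have $\rho_p\le|p-p'|$ for distinct finite $p,p'$, and $\rho_p\le2\rho_\infty$. So the closures of the cusps in $\hat{\mathbb C}$ are disjoint round discs. Only finitely many of them have spherical diameter above any given positive number. In particular, a compact subset of $\Omega$ meets only finitely many of them.

In a cusp with centre $c$, let $u$ be the logarithmic distance to the boundary circle. Then $d_c=u+\log4$, so $\delta\asymp|z-c|$ and $q\asymp1+u$.

Define $f$ in each cusp by preserving the argument about $c$ and replacing $u$ by $\log(1+u)$. Let $f$ be the identity elsewhere on $\hat{\mathbb C}$. This is a bijection. It is the uniform limit of the continuous maps obtained by modifying finitely many cusps. So $f$ is a homeomorphism of $\hat{\mathbb C}$ fixing $E$ pointwise.

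*Step 1: $q\lesssim N$ on $\Omega_0$.* Let $z\in\Omega_0$, and let $c$ be a nearest boundary point. By (2.3) it suffices to bound $d_c(z)$, so we may assume that $z$ lies in a gap $A(c;r,R)$.

- If the gap is a neck, then $d_c(z)\le N$.
- If $r=0$, then $c$ is isolated and $R=\rho_c$, so $d_c(z)\le\log4$.
- If $R=\infty$, then $\infty$ is isolated, $r\ge\rho_\infty/2$ and $|z-c|\le5\rho_\infty$. So $d_c(z)\le\log10$.

*Step 2: $\frac12h(x,y)\le k(x,y)\lesssim Nh(x,y)$ for $x,y\in\Omega_0$.* The first inequality always holds. If $x$ and $y$ lie on the boundary circle of one cusp, then (2.5) gives
$$k(x,y)\lesssim\min\{1,\ e^{h(x,y)}-1\}\lesssim h(x,y).$$
In general, take an $h$-geodesic from $x$ to $y$. Cut it at its first and last visits to the first closed cusp that it meets, and repeat on the remainder. This gives finitely many arcs. Each arc either lies in $\Omega_0$ or has both endpoints on the boundary of one cusp. Apply Step 1 or the last display to each arc, and sum.

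*Step 3: points in one cusp.* Let $x,y\in\Omega$ lie in one closed cusp, and put
$$\Delta=|\log(1+u(x))-\log(1+u(y))|.$$
Then
$$1+h(x,y)\asymp1+\Delta\asymp1+k(fx,fy).$$
The upper bounds on both distances come from a radial segment followed by a circular arc. The lower bounds hold because $\log(5+d_c)$ is $1$-Lipschitz for $h$ and $\log|z-c|$ is $1$-Lipschitz for $k$.

Finally, any geodesic for either metric splits into at most three arcs, each with both endpoints in $\Omega_0$ or both in one closed cusp. The map $f$ preserves these sets. Apply Steps 2 and 3 to an $h$-geodesic from $x$ to $y$, and to a $k$-geodesic from $fx$ to $fy$. This shows that $f$ is $O(N)$-quasi-isometric. ∎

### The condition on ends cannot be omitted

Put $m_n=4$ for $n\le0$, and $m_{n+1}=2(e^{m_n/2}-1)$ for $n\ge0$. Define $a_0=1$ and $a_{n+1}=16e^{m_n}a_n$ for all $n\in\mathbb Z$. Let
$$\Omega=\mathbb C\setminus\big(\{0\}\cup\{a_n:n\in\mathbb Z\}\big).$$
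The annuli $A(0;a_n,a_{n+1})$ are necks, and $m_n\to\infty$ as $n\to\infty$. So $N(\Omega)=\infty$.

This domain is tiled as in §4.1 by the blocks $a_nP$, the tubes $\{4a_n\le|z|\le a_{n+1}/4\}$ of modulus $m_n$, and the punctured discs $\{0<|z-a_n|\le a_n/4\}$. Its tree is a line with vertices $v_n$, $n\in\mathbb Z$, and a ray attached at each vertex.

By (4.2), $(\Omega,h)$ is quasi-isometrically equivalent to this tree with the edge $v_nv_{n+1}$ of length $2\log(1+m_n/2)$. That length equals $m_{n-1}$ for $n\ge1$. For $n\le0$ it equals $2\log3\asymp m_{n-1}$.

By (4.3), $(\Omega,k)$ is quasi-isometrically equivalent to the same tree with the edge $v_nv_{n+1}$ of length $m_n$. In both trees the rays have infinite length.

Extend the shift $v_n\mapsto v_{n-1}$ linearly over the edges and isometrically over the rays. This is a bi-Lipschitz homeomorphism from the first tree onto the second. Hence $(\Omega,h)$ and $(\Omega,k)$ are quasi-isometrically equivalent, which completes the proof of Theorem 3. ∎
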